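\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\re}{\mathfrak{R}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\St}{\mathcal{V}^{\mathbb C}_{n,p}}
\newcommand{\Gr}{\mathcal{G}^{\mathbb C}_{n,p}}
\newcommand{\tod}{\xrightarrow{d}}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}

\begin{document}

\title{Volume Comparison for Stiefel and Grassmann Balls by Random Signs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With the chordal distance, the complex Stiefel and Grassmann manifolds are subsets of Euclidean spheres. Pitaval, Wei, Tirkkonen and Hollanti showed that, in high dimension, a ball in either manifold has asymptotically the same normalized volume as a spherical cap of equal radius. This paper gives a short elementary proof of their theorem, with one argument for both manifolds. The center of the ball is moved to a point where the squared distance becomes a sum of matrix entries whose signs can be changed one at a time. For the Grassmann manifold, this point is a permutation matrix. The fact that a column has unit length then bounds all the moments that are needed. The proof uses no eigenvalue density, special function, or integration formula for the unitary group. The comparison holds uniformly in the radius and, for the Stiefel manifold, uniformly in the number of columns.
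\end{abstract}

\section{Introduction}

The classical packing and covering bounds of coding theory are expressed through the volume of a ball. For codes in the Stiefel and Grassmann manifolds, which arise in multi-antenna communications, this volume has no convenient formula once the radius is large. The chordal distance, however, places each manifold on a sphere~\cite{CHS}, where the volume of a cap is well understood.

The volume comparison theorem of Pitaval, Wei, Tirkkonen and Hollanti~\cite[Th.~2]{PWTH} states that the two normalized volumes agree asymptotically. On the sphere, the Gaussian limit goes back to Borel~\cite{Borel}. The difficulty is to obtain the same limit for the squared distance to a random point of the manifold. In~\cite{PWTH}, the Stiefel case is derived from a hypergeometric function of matrix argument and its expansion in zonal polynomials. The Grassmann case is reduced, as in~\cite{PWTC}, to the Jacobi ensemble and a limit theorem of Johansson~\cite{Joh}.

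Other proofs are available in random matrix theory. The Stiefel case concerns $\re\Tr(\bm A\bm U)$ for a Haar unitary matrix $\bm U$. It follows from the work of D'Aristotile, Diaconis and Newman~\cite{DDN}, who use sign symmetry and a subsequence argument, and from that of E.~Meckes~\cite{Mec}, who uses Stein's method and fourth-order Haar integrals. The Grassmann case concerns $\Tr(\bm A\bm U\bm B\bm U^H)$. It can be obtained from the asymptotics of Weingarten cumulants~\cite{DR}, from the tridiagonal model of the Jacobi ensemble~\cite{DP}, or by Stein's method~\cite{MM20}. These works prove more than the comparison requires, such as rates or joint limits.

The closest earlier argument is~\cite{DDN}, from which we take the use of random signs and the resulting product of cosines. A general normal approximation for sign-symmetric vectors, in terms of the covariances of their squared coordinates, is due to E.~Meckes and M.~Meckes~\cite[Cor.~2]{MM07}. Our contribution consists of two observations that make this classical mechanism sufficient for the whole theorem.

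The first concerns the center of the ball. At the usual center, the Grassmann distance is a sum of diagonal entries of a projection, and sign changes do not act on these. At a suitable other center it is, up to a negligible term, a sum of off-diagonal entries with independent signs. A similar move spreads the Stiefel distance over more than $n/2$ rows, so that bounded and growing numbers of columns are treated together. We have not found these choices in the literature. The second observation is that mixed moments of the entries need not be computed. An upper bound suffices, and it follows from the length of a single column.

The paper proceeds as follows. Section II recalls the embeddings, Section III states the results, and Section IV concludes. Appendices A--C contain the entire proof of the theorem. It relies only on the law of large numbers and standard facts on convergence in distribution. Appendix D, which the theorem does not need, recovers the exact mean and variance given in~\cite{PWTH}.

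\section{The Grassmann and Stiefel Manifolds}

\subsection{Spherical Embeddings}

Let $\Ucal_n$ be the unitary group. The Stiefel manifold $\St$, $1\le p\le n$, consists of the matrices $\bm Y\in\mathbb C^{n\times p}$ with orthonormal columns. The Grassmann manifold $\Gr$, $1\le p\le n/2$, consists of their column spaces. We write $\Mcal$ for either one. With the chordal distance $d_c$ of Table~\ref{tab:emb}, $\Mcal$ embeds isometrically in the sphere $\Scal^{D-1}(R)\subset\mathbb R^D$ of radius $R$. The embedding is the inclusion for $\St$, and $\bm Y\mapsto(\bm Y\bm Y^H-\frac pn\bm I)/\sqrt2$ for $\Gr$.

\begin{table}[t]
\caption{Chordal distances and embedding spheres}
\label{tab:emb}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c}
$\Mcal$ & $d_c^2(\bm C,\bm Y)$ & $D$ & $2R^2$\\\hline
$\St$ & $\|\bm C-\bm Y\|_F^2$ & $2np$ & $2p$\\
$\Gr$ & $\frac12\|\bm C\bm C^H-\bm Y\bm Y^H\|_F^2$ & $n^2-1$ & $p(n-p)/n$
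\end{tabular}
\end{table}

\subsection{Balls and Caps}

The group $\Ucal_n$ acts transitively on $\Mcal$ by the isometries $\bm Y\mapsto\bm U\bm Y$. Let $\mu$ be the invariant probability measure and $B(r)$ a closed ball of radius $r$. Likewise, let $\sigma$ be the uniform probability measure on $\Scal^{D-1}(R)$ and $C_{D,R}(r)$ a cap of chordal radius $r$.

For a center $\bm C$ and a random point $\bm Y$ with law $\mu$, put
\begin{equation}\label{eq:W}
W=\sqrt D\left(1-\frac{d_c^2(\bm C,\bm Y)}{2R^2}\right),\quad
z=\sqrt D\left(1-\frac{r^2}{2R^2}\right).
\end{equation}
Then $\mu(B(r))=\Pr\{W\ge z\}$. By transitivity, \emph{the law of $W$ does not depend on $\bm C$}, so we may choose the center freely.

\subsection{Coordinates on a Sphere}

A standard Gaussian vector in $\mathbb R^d$ factors as $\bm g=\|\bm g\|\bm x$, where $\bm x$ is uniform on the unit sphere and independent of $\|\bm g\|$. Since $\E\|\bm g\|^2=d$ and $\E\|\bm g\|^4\ge d^2$,
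\begin{equation}\label{eq:sph}
\E x_1^2=1/d,\qquad \E x_1^4\le 3/d^2 .
\end{equation}
Also, $\|\bm g\|^2/d\to1$ in probability, which gives Borel's limit
\begin{equation}\label{eq:borel}
\sqrt d\,x_1\tod\Ncal(0,1)\quad\text{as } d\to\infty .
\end{equation}

\section{Volumes}

\subsection{Sums with Random Signs}

Both manifolds will be handled by the following lemma. Its variables and parameters may all depend on $n$.

\begin{Lem}\label{lem:signs}
Let $\xi_1,\dots,\xi_m$, $m\ge2$, be real random variables and $s$ a positive integer. Assume the following.
\begin{enumerate}
\item[(a)] Changing the sign of any one $\xi_k$ preserves the joint law.
\item[(b)] For all $j\ne k$, $\xi_k$ is the real part of a fixed entry of a random vector $\bm v\in\mathbb C^s$ such that $\|\bm v\|\le1$ and $(\xi_j,\bm U\bm v)$ has the law of $(\xi_j,\bm v)$ for every $\bm U\in\Ucal_s$.
\end{enumerate}
If $m\to\infty$ and $\frac{2s}{m}\sum_k\E\xi_k^2\to1$, then
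\[
\sqrt{\frac{2s}{m}}\,\sum_{k=1}^m\xi_k\tod\Ncal(0,1).
\]
\end{Lem}

The proof is in Appendix~\ref{app:signs}. In both applications, $\bm v$ is a column of a matrix with at most three entries deleted.

\subsection{Volume Comparison Theorem}

We work in the two regimes of~\cite[Th.~2]{PWTH}:
\begin{itemize}
\item[(S)] $\Mcal=\St$ and $n\to\infty$, where $p$ may vary with $n$ in any way;
\item[(G)] $\Mcal=\Gr$ and $n,p\to\infty$ with $n-2p$ fixed.
\end{itemize}
Regime (S) includes the unitary group, for which $p=n$.

\begin{Lem}\label{lem:clt}
In regimes (S) and (G), $W\tod\Ncal(0,1)$.
\end{Lem}

This is proved in Appendix~\ref{app:clt}. Together with~\eqref{eq:borel}, it gives the comparison theorem, as shown in Appendix~\ref{app:thm}. Below, $\Phi$ is the standard normal distribution function.

\begin{Thm}\label{thm:main}
In regimes (S) and (G), with $z$ as in~\eqref{eq:W}, both $\mu(B(r))$ and $\sigma(C_{D,R}(r))$ equal $1-\Phi(z)+o(1)$, uniformly in $r\ge0$. In particular, for fixed $z$,
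\begin{align}
\mu(B(r))&\simeq\sigma(C_{D,R}(r))\nonumber\\
&\simeq\frac12\erf\sqrt{\frac D2}-\frac12\erf\frac{z}{\sqrt2},\label{eq:main}
\end{align}
where $\simeq$ means that the difference tends to zero and the ratio tends to one. Explicitly,
\begin{itemize}
\item for $\St$, $D=2np$ and $z=\sqrt{2np}\,\big(1-\frac{r^2}{2p}\big)$;
\item for $\Gr$, $D=n^2-1$ and $z=\sqrt{n^2-1}\,\big(1-\frac{nr^2}{p(n-p)}\big)$.
\end{itemize}
\end{Thm}

\begin{Rem}\label{rem:mom}
In every dimension, $\E W=0$ and $\Var W=1$. Equivalently, $d_c^2$ has mean $2R^2$ and variance $4R^4/D$, as stated in~\cite[Lem.~3]{PWTH}. Appendix~\ref{app:mom} verifies this and shows that (G) can be relaxed to $n-2p=o(n)$.
\end{Rem}

\section{Conclusion}

The volume comparison theorem has been derived from two features shared by the Stiefel and Grassmann manifolds: invariance under unitary changes of coordinates, and a representation by matrices with unit columns. Once the center is well placed, invariance supplies independent signs, and the unit columns force the sum of the squared terms to concentrate.

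\appendices

\section{Proof of Lemma~\ref{lem:signs}--Random Signs}\label{app:signs}

Put $\eta_k=\sqrt{2s/m}\,\xi_k$ and $V=\sum_k\eta_k^2$, so that $\E V\to1$.

In (b), take $\bm U$ to be Haar distributed and independent of $(\xi_j,\bm v)$. This shows that $(\xi_j,\xi_k)$ has the law of $(\xi_j,\|\bm v\|x_1)$, where $\bm x$ is uniform on the unit sphere of $\mathbb R^{2s}$ and independent of $(\xi_j,\bm v)$. Since $\|\bm v\|\le1$, \eqref{eq:sph} gives, for all $j\ne k$,
\[
\E\eta_k^2\le\frac1m,\quad
\E\eta_k^4\le\frac3{m^2},\quad
\E\eta_j^2\eta_k^2\le\frac{\E\eta_j^2}{m}\le\frac1{m^2}.
\]
Hence $\E V^2\le1+2/m$, and $\E(V-1)^2\le2/m+2(1-\E V)\to0$.

By (a), the $\eta_k$ can be multiplied by independent uniform signs without changing their joint law. Averaging over the signs gives
\[
\E\,e^{it\sum_k\eta_k}=\E\prod_k\cos(t\eta_k).
\]
For real $y$, both $\cos y$ and $e^{-y^2/2}$ lie between $1-y^2/2$ and $1-y^2/2+y^4/8$, and both have modulus at most one. Replacing the factors one at a time, we obtain
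\[
\Big|\E\prod_k\cos(t\eta_k)-\E\,e^{-t^2V/2}\Big|
\le\frac{t^4}{8}\sum_k\E\eta_k^4\le\frac{3t^4}{8m}.
\]
Finally, $\E\,e^{-t^2V/2}\to e^{-t^2/2}$ because $V\ge0$ and $V\to1$ in probability. L\'evy's continuity theorem completes the proof.\hfill$\square$

\section{Proof of Lemma~\ref{lem:clt}--Gaussian Limit}\label{app:clt}

Let $\bm e_1,\dots,\bm e_n$ be the standard basis of $\mathbb C^n$, and let $n$ be large.

\subsection{Stiefel Manifold}

Put $\ell=\lfloor n/p\rfloor$ and $m=\ell p$, so that $n/2<m\le n$. As the center, take $\ell$ stacked identity matrices followed by $n-m$ zero rows:
\[
\bm C=\ell^{-1/2}\begin{pmatrix}\bm I_p&\cdots&\bm I_p&\bm 0\end{pmatrix}^T\in\St .
\]
Each row $k\le m$ has one nonzero entry, say in column $c_k$. Since $d_c^2=2p-2\re\Tr(\bm C^H\bm Y)$,
\begin{equation}\label{eq:stief}
W=\sqrt{\frac{2n}{m}}\,\sum_{k=1}^m\xi_k,\qquad \xi_k=\re\,Y_{k,c_k}.
\end{equation}

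Negating row $k$ of $\bm Y$ changes the sign of $\xi_k$ alone, which gives (a). For (b), let $\bm v$ be column $c_k$ of $\bm Y$ with entry $j$ deleted, so $s=n-1$. Left multiplication by the unitary matrices fixing $\bm e_j$ preserves $\xi_j$ and acts on $\bm v$ as the full group $\Ucal_s$.

Each column is uniform on the unit sphere of $\mathbb C^n$, so $2s\,\E\xi_k^2=(n-1)/n\to1$. Lemma~\ref{lem:signs} now gives $W\tod\Ncal(0,1)$.\hfill$\square$

\subsection{Grassmann Manifold}

Represent the random subspace by its reflection $\bm S=\bm I-2\bm Y\bm Y^H$. This matrix is Hermitian and unitary, and its law is invariant under unitary conjugation. As the center, take the span of $\bm e_k-\bm e_{p+k}$, $1\le k\le p$. Its reflection is the permutation matrix
\[
\bm S_0=\begin{pmatrix}\bm 0&\bm I_p&\bm 0\\ \bm I_p&\bm 0&\bm 0\\ \bm 0&\bm 0&\bm I_{n-2p}\end{pmatrix}.
\]
We have $d_c^2=\frac18\|\bm S-\bm S_0\|_F^2=\frac14(n-\Tr\bm S_0\bm S)$. Substituting in~\eqref{eq:W},
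\begin{equation}\label{eq:grass}
W=\frac{n\sqrt{n^2-1}}{4p(n-p)}\Big(2\sum_{k=1}^p\xi_k+L\Big),
\end{equation}
where
\[
\xi_k=\re\,S_{k,p+k},\qquad L=\sum_{j>2p}S_{jj}-\frac{(n-2p)^2}{n}.
\]
The prefactor in~\eqref{eq:grass} tends to one.

The diagonal entries of $\bm S$ are small. Indeed, $\bm S$ has the law of $\bm U\operatorname{diag}(-\bm I_p,\bm I_{n-p})\bm U^H$ with $\bm U$ Haar distributed, and each row of $\bm U$ is uniform on the unit sphere. So every $S_{jj}$ has the law of
\[
\frac{\sum_{i>p}|g_i|^2-\sum_{i\le p}|g_i|^2}{\sum_{i=1}^n|g_i|^2},
\]
with independent standard complex Gaussians $g_i$. Since $p/n\to1/2$, this tends to zero in probability by the law of large numbers. As $|S_{jj}|\le1$, it follows that $\E S_{11}^2\to0$. As $n-2p$ is fixed, it also follows that $L\to0$ in probability.

We apply Lemma~\ref{lem:signs} with $m=p$. The index pairs $\{k,p+k\}$ are disjoint. Negating row and column $k$ of $\bm S$ therefore changes the sign of $\xi_k$ alone, which gives (a). For (b), let $\bm v$ be column $p+k$ of $\bm S$ with entries $j$, $p+j$ and $p+k$ deleted, so $s=n-3$. Conjugation by the unitary matrices fixing $\bm e_j$, $\bm e_{p+j}$ and $\bm e_{p+k}$ preserves $\xi_j$ and acts on $\bm v$ as the full group $\Ucal_s$.

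In the same way, column $p+k$ with only its diagonal entry deleted is $\Ucal_{n-1}$-invariant, and its squared length is $1-S_{p+k,p+k}^2$. Hence
\begin{equation}\label{eq:var}
\E\xi_k^2=\frac{1-\E S_{11}^2}{2(n-1)},
\end{equation}
and $2s\,\E\xi_k^2\to1$. Since $\sqrt{2s/m}\to2$, Lemma~\ref{lem:signs} gives $2\sum_k\xi_k\tod\Ncal(0,1)$. By~\eqref{eq:grass}, $W$ has the same limit.\hfill$\square$

\section{Proof of the Volume Comparison in Theorem~\ref{thm:main}}\label{app:thm}

Let $\bm x$ be uniform on the unit sphere of $\mathbb R^D$. The squared distance from $R\bm x$ to $(R,0,\dots,0)$ is $2R^2(1-x_1)$. Therefore
\[
\sigma(C_{D,R}(r))=\Pr\{\sqrt D\,x_1\ge z\},\quad
\mu(B(r))=\Pr\{W\ge z\}.
\]
By~\eqref{eq:borel} and Lemma~\ref{lem:clt}, both random variables converge in distribution to $\Ncal(0,1)$. Since $\Phi$ is continuous, both probabilities converge to $1-\Phi(z)$ uniformly in $z$.

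The last expression in~\eqref{eq:main} equals $\Phi(\sqrt D)-\Phi(z)$, which is also $1-\Phi(z)+o(1)$. For fixed $z$ the common limit is positive, so the ratios tend to one.\hfill$\square$

\section{Proof of Remark~\ref{rem:mom}--Exact Moments}\label{app:mom}

\subsection{Stiefel Manifold}

By sign symmetry, the $\xi_k$ in~\eqref{eq:stief} are centered and uncorrelated. Each has variance $1/(2n)$, so $\E W=0$ and $\Var W=1$.

\subsection{Grassmann Manifold}

The $S_{jj}$ are exchangeable and have constant sum $n-2p$. Thus they have mean $(n-2p)/n$, a common variance $\tau$, and pairwise covariance $-\tau/(n-1)$. A rotation by $\pi/4$ in the plane of $\bm e_1$ and $\bm e_{p+1}$ shows that $S_{11}-S_{p+1,p+1}$ has the law of $2\xi_1$. Comparing second moments through~\eqref{eq:var} gives $n\tau=1-\E S_{11}^2$, that is,
\[
\tau=\frac{4p(n-p)}{n^2(n+1)}.
\]
With the center spanned by $\bm e_1,\dots,\bm e_p$, one has $d_c^2=\frac12\sum_{j\le p}(1+S_{jj})$. Hence
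\[
\E d_c^2=\frac{p(n-p)}{n},\quad
\Var d_c^2=\frac{\tau p(n-p)}{4(n-1)}=\frac{p^2(n-p)^2}{n^2(n^2-1)},
\]
as claimed.

Finally, $\E L=0$ and $\Var L\le(n-2p)\tau\le(n-2p)/(n+1)$. So $L\to0$ in probability whenever $n-2p=o(n)$. All other steps in Appendix~\ref{app:clt} use only $p/n\to1/2$, and the theorem extends to this range.\hfill$\square$

\end{document}
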